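\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[The polyharmonic Brezis-Nirenberg problem in a ball]{The polyharmonic Brezis-Nirenberg problem in a ball: uniqueness and nondegeneracy of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyharmonic operators; Brezis-Nirenberg problem; Uniqueness; Nondegeneracy; Total positivity.}

\begin{document}

\begin{abstract}
We study positive solutions of $(-\Delta)^m u=\lambda u+u^p$ in a ball, under Dirichlet or Navier boundary conditions. We prove that there is at most one such solution, for every order $m$, every $\lambda>0$ and every subcritical or critical exponent $p>1$. We also show that the solution is nondegenerate and has Morse index one. As a consequence, the positive solutions form a single curve with no turning points. This extends to all orders the classical uniqueness theorem for the second-order Brezis-Nirenberg problem.
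\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$, $n\ge2$, and let $m\ge1$ be an integer. The problem
\begin{equation}\label{BN}
(-\Delta)^m u=\lambda u+u^p\,,\quad u>0\qquad\text{in }B\,,
\end{equation}
is the basic model for higher-order elliptic equations with critical growth. It is usually coupled with the \emph{Dirichlet} conditions
\begin{equation}\label{D}\tag{D}
u=\partial_r u=\dots=\partial_r^{m-1}u=0\qquad\text{on }\partial B\,,
\end{equation}
or with the \emph{Navier} conditions
\begin{equation}\label{N}\tag{N}
u=\Delta u=\dots=\Delta^{m-1}u=0\qquad\text{on }\partial B\,.
\end{equation}
For $m=2$ these describe a clamped and a hinged plate, respectively. We consider the \emph{subcritical or critical regime}
\begin{equation}\label{range}
\lambda>0\,,\qquad p>1\,,\qquad (n-2m)\,p\le n+2m\,.
\end{equation}
For $m=1$, it has been known since the early 1990s that the solution is unique. In this paper we settle the same question for every $m$, under both boundary conditions (Theorem \ref{thm:uniq}). We also prove that the solution is nondegenerate (Theorem \ref{thm:nondeg}), and we describe the set of all solutions as $\lambda$ varies (Corollary \ref{cor:branch}).

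\subsection{Motivation and known results}

For $m=1$ and $p=\frac{n+2}{n-2}$, Brezis and Nirenberg \cite{BrNi} proved that \eqref{BN} is solvable exactly for $\lambda\in(0,\lambda_1)$ if $n\ge4$, and for $\lambda\in(\lambda_1/4,\lambda_1)$ if $n=3$, where $\lambda_1$ is the first eigenvalue. Uniqueness in the regime \eqref{range} is due to Kwong and Li \cite{KL}, Zhang \cite{Zh} and Srikanth \cite{Sr}; see also Adimurthi and Yadava \cite{AY}. The restriction on $p$ cannot be dropped, since uniqueness may fail for supercritical exponents \cite{DF}.

For $m\ge2$, the study of the critical problem goes back to Edmunds, Fortunato and Jannelli \cite{EFJ} and to Pucci and Serrin \cite{PS}. Under \eqref{D}, Grunau proved that solutions exist for all $\lambda\in(0,\lambda_1)$ if $n\ge4m$ \cite{G1}, and that there are none for small $\lambda$ if $2m<n<4m$ \cite{G2}. We refer to the monograph \cite{GGS} for an account of this theory, and to \cite{CP,LLY,Ro} for recent work on compactness and blow-up.

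Much less is known about uniqueness. When $\lambda=0$ the equation is scale invariant, and this was exploited by Dalmasso \cite{Da1,Da2}; see also \cite{FGW}. For $\lambda>0$, the closest result is due to Tang and Zhou \cite{TZ}. They treat the critical Navier problem on strictly convex domains with $n\ge4m$, and obtain uniqueness when $\lambda$ is close to $\lambda_1$ or, under symmetry assumptions on the domain, close to $0$. To our knowledge, uniqueness in the ball for the whole range of $\lambda$ was open under both boundary conditions, already for $m=2$. The second-order proofs rest on Sturm comparison and on energy functions of a single second-order ODE, and these tools have no direct analogue when $m\ge2$.

Our starting point is the work of Muratori and Soave \cite{MS} on the Lane-Emden system on Cartan-Hadamard manifolds. They handle a shooting problem with more than one parameter by combining two facts. An \emph{ordering lemma} \cite[Lemma 2.7]{MS} reduces the admissible initial data, in the stochastically complete case, to a curve parametrized by the value at the pole. The sign of a \emph{Pohozaev function} \cite[Proposition 2.6]{MS}, which is where the exponents enter, rules out the borderline behavior of the solutions. We carry this scheme over to \eqref{BN}, which is not considered in \cite{MS}. An ordering lemma of order $2m$ places all solutions on one curve, and a Pohozaev inequality prevents this curve from turning.

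\subsection{Main results and basic notions}

Throughout the paper one of the conditions \eqref{D}, \eqref{N} is fixed. A \emph{solution} is a function $u\in C^{2m}(\overline B)$ satisfying \eqref{BN} and that condition. We let $\lambda_1$ denote the corresponding first eigenvalue of $(-\Delta)^m$. Its eigenfunction is positive and radial, because the Green function of the ball is positive in both cases (see \cite{GGS}).

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $m\ge1$, $n\ge2$, and let $\lambda,p$ satisfy \eqref{range}. Then problem \eqref{BN}, under either \eqref{D} or \eqref{N}, has at most one solution.
\end{theorem}

No assumption is made on the energy or on the Morse index. Given a solution $u$, the linearized problem is
\begin{equation}\label{lin}
(-\Delta)^m\varphi=\left(\lambda+p\,u^{p-1}\right)\varphi\qquad\text{in }B\,,
\end{equation}
with the same boundary condition. The \emph{Morse index} of $u$ is the number of negative eigenvalues of $(-\Delta)^m-\lambda-pu^{p-1}$, counted with multiplicity.

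\begin{theorem}[Nondegeneracy]\label{thm:nondeg}
Under the assumptions of Theorem \ref{thm:uniq}, let $u$ be a solution. Then \eqref{lin} has no nontrivial solution, radial or not, and $u$ has Morse index one.
\end{theorem}

Both theorems depend on the following statement, which excludes the first possible degeneracy along the curve of solutions.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{thm:uniq}, let $u$ be a solution. Then \eqref{lin} has no radial solution $\varphi$ such that, for some $r_0\in(0,1)$,
\[
\varphi(0)>0\,,\qquad \varphi\ge0\ \text{ for }|x|\le r_0\,,\qquad \varphi<0\ \text{ for }r_0<|x|<1\,.
\]
\end{proposition}

Testing the linearized equation against $u$ and $x\cdot\nabla u$ is a classical device, see Coffman \cite{Co} and Kwong \cite{Kw}. Frank and Lenzmann \cite{FL} combined it with an oscillation bound for the second eigenfunction and a continuation argument. In a ball the test produces a boundary term. For $m=1$ this term can be controlled because a Wronskian identity makes $\varphi/u$ monotone. The main new ingredient of the present paper is Lemma \ref{lem:avg}: for every $m$, the quotient $\varphi/u$ is monotone \emph{on average}, and this is enough.

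Finally, we obtain the global bifurcation diagram.

\begin{corollary}\label{cor:branch}
Let $m\ge1$, $n\ge2$, and let $p$ be as in \eqref{range}. There exists $\lambda_*\in[0,\lambda_1)$ such that, for $\lambda>0$, a solution $u_\lambda$ exists if and only if $\lambda\in(\lambda_*,\lambda_1)$. The map $\lambda\mapsto u_\lambda\in C(\overline B)$ is of class $C^1$, and $\lambda\mapsto u_\lambda(0)^{p-1}/\lambda$ is a strictly decreasing bijection of $(\lambda_*,\lambda_1)$ onto $(0,+\infty)$.
\end{corollary}

\begin{remark}
For the critical Dirichlet problem, the results of \cite{G1,G2} recalled above give $\lambda_*=0$ if $n\ge4m$ and $\lambda_*>0$ if $2m<n<4m$. They are not used in our proofs.
\end{remark}

\subsection{Plan of the paper}

Section \ref{sec:prel} contains the properties of the radial Green operator, the Pohozaev identities and the ordering lemma. In Section \ref{sec:curve} we show that all solutions lie on one continuous curve. Proposition \ref{prop:key} is proved in Section \ref{sec:key}. We deduce Theorem \ref{thm:uniq} and Corollary \ref{cor:branch} in Section \ref{sec:uniq}, and Theorem \ref{thm:nondeg} in Section \ref{sec:nondeg}.

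We write $a\vee b:=\max\{a,b\}$, $a\wedge b:=\min\{a,b\}$ and $a_+:=a\vee0$.

\section{Preliminary properties of the radial problem}\label{sec:prel}

Every solution is radial, by the following two known results.

Berchio, Gazzola and Weth \cite{BGW} proved that, if $f:[0,+\infty)\to[0,+\infty)$ is continuous and nondecreasing, then every nonnegative weak solution $u\in H^m_0(B)\cap L^\infty(B)$ of $(-\Delta)^mu=f(u)$ is radial. This covers \eqref{D}.

Troy \cite{Tr} proved that, if $u_i\in C^2(\overline B)$ are positive in $B$, vanish on $\partial B$ and solve $-\Delta u_i=f_i(u_1,\dots,u_m)$, where $f_i\in C^1$ and $\partial_jf_i\ge0$ for $j\ne i$, then all the $u_i$ are radial. Under \eqref{N} this applies to $u_i=(-\Delta)^{i-1}u$, which are positive by the maximum principle.

From now on we regard radial functions as functions of
\[
s:=|x|^2\in[0,1]\,,
\]
and primes denote derivatives in $s$. We set $\nu:=\frac n2-1$ and $d\mu:=s^\nu\,ds$, which is a multiple of the radial part of the Lebesgue measure. Integrals without limits are taken over $(0,1)$.

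\subsection{The Green operator and its spectrum}

For $\alpha\ge0$ define
\[
(Ig)(s):=\int_s^1g(y)\,dy\,,\qquad (J_\alpha g)(s):=\int_0^1\tau^\alpha g(s\tau)\,d\tau=s^{-\alpha-1}\int_0^sy^\alpha g(y)\,dy\,.
\]
On polynomials we have $J_\alpha^{-1}=s\partial_s+\alpha+1$, $\partial_sJ_\alpha=J_{\alpha+1}\partial_s$ and $\Delta=4J_\nu^{-1}\partial_s$. Therefore $\Delta^m=4^mJ_\nu^{-1}\cdots J_{\nu+m-1}^{-1}\partial_s^m$. It follows that the solution of $(-\Delta)^mw=g$ with our boundary condition is $w=Gg$, where
\begin{equation}\label{G}
G=4^{-m}I^mJ_{\nu+m-1}\cdots J_\nu\quad\text{under \eqref{D}}\,,\qquad G=4^{-m}(IJ_\nu)^m\quad\text{under \eqref{N}}\,.
\end{equation}
This is immediate for polynomial $g$, and extends to $g\in C([0,1])$ by density. In both cases we write
\[
G=4^{-m}F_1F_2\cdots F_{2m}\,,
\]
where $m$ of the factors, including $F_1$, are equal to $I$, and the others are of the form $J_\alpha$.

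The operator $G$ is bounded from $C([0,1])$ to $C^1([0,1])$. If $g\ge0$ and $g\not\equiv0$, then $Gg$ is nonincreasing and positive on $[0,1)$. By standard elliptic theory, $G$ extends to a compact, self-adjoint, positive definite operator on $L^2(d\mu)$. Moreover, the solutions of \eqref{BN} are exactly the nontrivial nonnegative $u\in C([0,1])$ such that $u=G(\lambda u+u^p)$.

Let $\kappa:=m$ under \eqref{D} and $\kappa:=1$ under \eqref{N}. From \eqref{G},
\begin{equation}\label{upper}
|Gg(s)|\le C\,\|g\|_\infty\,(1-s)^\kappa\,.
\end{equation}
The next two lemmas belong to the classical theory of totally positive kernels \cite{Ka}. We include the short proofs.

\begin{lemma}\label{lem:kernel}
We have $Gg(s)=\int G(s,y)g(y)\,d\mu(y)$, with a kernel that is symmetric and positive on $(0,1)^2$. Furthermore:
\begin{enumerate}
\item[(i)] the kernel is bounded on $[\delta,1)\times(0,1)$ for every $\delta>0$, and for every $y\in(0,1)$ there is $c_y>0$ such that $G(s,y)\ge c_y(1-s)^\kappa$ for all $s\in(0,1)$;
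\item[(ii)] if $s\le\bar s$, then $y\mapsto G(\bar s,y)/G(s,y)$ is nondecreasing;
\item[(iii)] let $F$ be any product of operators $I$ and $J_\alpha$, and let $g_1,g_2$ be bounded and measurable, with $g_2>0$ on $(0,1)$. If $g_1/g_2$ is nonincreasing, then so is $Fg_1/Fg_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under \eqref{D}, Fubini's theorem gives
\[
G(s,y)=\frac{4^{-m}}{((m-1)!)^2}\int_{s\vee y}^1(\rho-s)^{m-1}(\rho-y)^{m-1}\rho^{-m-\nu}\,d\rho\,.
\]
Under \eqref{N}, the kernel is the $m$-fold composition of this kernel for $m=1$. Symmetry, positivity and the upper bound in (i) follow. For the lower bound under \eqref{D}, restrict the integral to $\rho\ge s\vee\frac{1+y}2$. Under \eqref{N}, use that the kernel for $m=1$ is at least $\frac14(1-s)(1-y)$.

Property (ii) says that the ordered $2\times2$ minors of the kernel are nonnegative. This holds for $\mathbf 1_{\{s<y\}}$ and $\mathbf 1_{\{y<s\}}$. It is preserved under multiplication by positive functions of one variable and, by the Cauchy-Binet formula, under composition. Hence it holds for $G$.

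For a single factor, the quotient in (iii) is a weighted mean of $g_1/g_2$ over $(s,1)$ or over $(0,s)$, with a weight independent of $s$. It is thus nonincreasing. The general case follows by iteration.
\end{proof}

Let $W\in C([0,1])$ be strictly positive. The operator $GW:g\mapsto G(Wg)$ is compact, self-adjoint and positive definite on $L^2(W\,d\mu)$, and its eigenfunctions are continuous by elliptic regularity. Since the kernel is positive, the Perron-Jentzsch theorem shows that its eigenvalues satisfy
\[
\beta_1(W)>\beta_2(W)\ge\beta_3(W)\ge\dots>0\,.
\]
The first eigenfunction is positive on $[0,1)$, and up to multiples it is the only nonnegative eigenfunction. The $\beta_i(W)$ are also the eigenvalues of $G^{1/2}WG^{1/2}$ on $L^2(d\mu)$. So they are nondecreasing in $W$ and continuous with respect to uniform convergence of $W$. Note that $\beta_1(1)=1/\lambda_1$.

\begin{lemma}\label{lem:second}
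There exist an eigenfunction $\varphi$ for $\beta_2(W)$ and a point $s_0\in(0,1)$ such that
\begin{equation}\label{onesign}
\varphi(0)>0\,,\qquad\varphi\ge0\ \text{ on }[0,s_0]\,,\qquad\varphi<0\ \text{ on }(s_0,1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_1$ be the first eigenfunction. For $b\in(0,1)$ set $g_b:=\varphi_1(\mathbf 1_{(0,b)}-c_b)$, with the constant $c_b$ chosen so that $g_b\perp\varphi_1$ in $L^2(W\,d\mu)$. These functions span a dense subspace of $\varphi_1^\perp$. Hence some $g_b$ has a nonzero projection $\varphi$ onto the eigenspace of $\beta_2$, and $\beta_2^{-j}(GW)^jg_b\to\varphi$ in $L^2$ as $j\to\infty$. By Lemma \ref{lem:kernel}(iii), each iterate divided by $\varphi_1$ is nonincreasing. So $\varphi/\varphi_1$ is nonincreasing. Since $\varphi\perp\varphi_1$, it takes both signs, and \eqref{onesign} follows.
\end{proof}

\subsection{Pohozaev identities and an ordering lemma}\label{sub:poho}

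Let $u$ be a solution with $\lambda>0$ and $p>1$, and set
\[
V:=u^{p-1}\,,\qquad Q:=\lambda+V\,,\qquad W:=\lambda+pV\,.
\]
These functions are nonincreasing, and $u=G(Qu)$. Testing this equation against the first eigenfunction of $G$ gives $\lambda<\lambda_1$. The spectral radius of the compact operator $G$ on $C([0,1])$ is $1/\lambda_1$, so we may define
\[
R:=(\mathrm{Id}-\lambda G)^{-1}G=\sum_{j\ge0}\lambda^jG^{j+1}\,.
\]
The operator $R$ is symmetric with respect to $d\mu$. If $\varphi$ is a radial solution of \eqref{lin}, then
\begin{equation}\label{resolvent}
u=R(Vu)\,,\qquad\varphi=p\,R(V\varphi)\,.
\end{equation}

The generator of dilations $\vartheta:=s\partial_s$ commutes with each $J_\alpha$, while $\vartheta Ig=I(\vartheta+1)g-g(1)$ for $g\in C^1([0,1])$. We apply these rules to $u=G(Qu)$. Since $\vartheta(Qu)=W\vartheta u$, we obtain
\begin{equation}\label{dilation}
\vartheta u=G\left(W\vartheta u+mQu\right)-k\,,
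\end{equation}
where, for suitable constants $c_i>0$,
\begin{equation}\label{k}
k=c_0\,I^{m-1}1\quad\text{under \eqref{D}}\,,\qquad k=\sum_{i=0}^{m-1}c_i\,(IJ_\nu)^i1\quad\text{under \eqref{N}}\,.
\end{equation}
Let $K:=\sum_{j\ge0}\lambda^jG^jk$. Then, for some $c>0$,
\begin{equation}\label{K}
K=k+\lambda GK\,,\qquad K(s)\ge k(s)\ge c\,(1-s)^{\kappa-1}\,.
\end{equation}
We define the \emph{Pohozaev function} $\Pi$ and a finite measure $\sigma$ on $[0,1)$ by
\[
\Pi:=m\lambda\,\frac{Ru}{K}-1\,,\qquad d\sigma:=KVu\,d\mu\,.
\]

\begin{proposition}\label{prop:poho}
We have
\begin{equation}\label{poho1}
\int\Pi\,d\sigma=\left(\frac{n(p-1)}{2(p+1)}-m\right)\int u^{p+1}\,d\mu\,,
\end{equation}
and this quantity is nonpositive under \eqref{range}. If $\varphi$ is a radial solution of \eqref{lin}, then
\begin{equation}\label{poho2}
\int Vu\varphi\,d\mu=0\,,\qquad\int\frac\varphi u\,\Pi\,d\sigma=0\,.
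\end{equation}
\end{proposition}

\begin{proof}
Move the term $\lambda G\vartheta u$ in \eqref{dilation} to the left-hand side and apply $(\mathrm{Id}-\lambda G)^{-1}$. By \eqref{resolvent},
\begin{equation}\label{dilation2}
\vartheta u=p\,R(V\vartheta u)+mu+K\Pi\,.
\end{equation}
We multiply by $Vu$ and integrate. The symmetry of $R$ and \eqref{resolvent} give
\[
\int\Pi\,d\sigma=-(p-1)\int u^p\,\vartheta u\,d\mu-m\int u^{p+1}\,d\mu\,.
\]
An integration by parts shows that $\int u^p\,\vartheta u\,d\mu=-\frac n{2(p+1)}\int u^{p+1}\,d\mu$, whence \eqref{poho1}. The coefficient in \eqref{poho1} is nonpositive exactly when $(n-2m)p\le n+2m$.

Next, \eqref{resolvent} gives $\int Vu\varphi\,d\mu=p\int Vu\varphi\,d\mu$, which is the first identity in \eqref{poho2}. Finally, multiply \eqref{dilation2} by $V\varphi$ and integrate. The two terms containing $\vartheta u$ cancel by \eqref{resolvent}, and the second identity follows from the first.
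\end{proof}

\begin{proposition}\label{prop:mono}
The functions $u/K$ and $\Pi$ are nonincreasing on $[0,1)$. Moreover, $\Pi(0)>-1$ and $\Pi(s)\to-1$ as $s\to1$.
\end{proposition}

\begin{proof}
Each term of $k$ in \eqref{k} is a positive multiple of $F1$, where $F=F_1\cdots F_{i-1}$ (possibly the identity) and $F_i=I$. For such an $F$ we have $GK=F(I\tilde g)$ with $\tilde g\ge0$, and $I\tilde g$ is nonincreasing. By Lemma \ref{lem:kernel}(iii), $GK/F1$ is nonincreasing. Summing the reciprocals, we find that $k/GK$ is nondecreasing. Hence
\[
\frac{GK}K=\left(\lambda+\frac k{GK}\right)^{-1}
\]
is nonincreasing.

Let $\mathcal K$ be the closed convex cone of all nonnegative $g\in C([0,1])$ such that $g/K$ is nonincreasing on $[0,1)$. If $g\in\mathcal K$, then
\[
\frac{Gg}K=\frac{Gg}{GK}\cdot\frac{GK}K
\]
is a product of nonnegative nonincreasing functions, again by Lemma \ref{lem:kernel}(iii). Thus $\mathcal K$ is invariant under $G$, and so under $R$. It is also invariant under multiplication by $Q$.

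Since $u$ is the first eigenfunction of $GQ$, with eigenvalue $1$, the functions $(GQ)^jK\in\mathcal K$ converge in $L^2$ to a positive multiple of $u$. Therefore $u\in\mathcal K$ and $Ru\in\mathcal K$, which proves the monotonicity claims. The last assertions follow from $Ru(0)>0$, \eqref{upper} and \eqref{K}.
\end{proof}

We end this section with the substitute, in order $2m$, for the ordering lemma of \cite{MS}. Comparisons of solutions with the same central value also underlie \cite{Da1,Da2}. The proof counts sign changes by Rolle's theorem, as is customary for two-term equations \cite{El}.

\begin{lemma}\label{lem:order}
Let $d_0,\dots,d_{2m}\in C([0,1])$. Suppose that, for $i=1,\dots,2m$,
\[
\begin{aligned}
&-d_{i-1}'=d_i\ \text{ and }\ d_{i-1}(1)\ge0&&\quad\text{if }F_i=I\,,\\
&d_{i-1}=J_\alpha d_i&&\quad\text{if }F_i=J_\alpha\,,
\end{aligned}
\]
and that $d_{2m}=b\,d_0$ for a positive $b\in C([0,1])$. If $d_0(0)=0$, then $d_0\equiv0$.
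\end{lemma}

\begin{proof}
For $l\ge1$, let $\mathcal A_l$ be the set of continuous functions $g$ for which there are points $1>s_1>\dots>s_l>0$ with $(-1)^jg(s_j)>0$ for all $j$. Given such points, we put $s_0:=1$ and $s_{l+1}:=0$. The mean value theorem gives the following three facts.
\begin{enumerate}
\item[(a)] If $g\in\mathcal A_l\cap C^1$ and $g(1)\ge0$, then $-g'\in\mathcal A_l$. Indeed, $-g'$ takes the sign $(-1)^j$ somewhere in $(s_j,s_{j-1})$, for $j=1,\dots,l$.
\item[(b)] If in addition $g(0)=0$, the same is true for $j=l+1$. Thus $-g'\in\mathcal A_{l+1}$.
\item[(c)] If $J_\alpha g\in\mathcal A_l$, then $g\in\mathcal A_l$. Indeed, $s^{\alpha+1}J_\alpha g$ vanishes at $0$, so its derivative $s^\alpha g$ takes the sign $(-1)^j$ somewhere in $(s_{j+1},s_j)$, for $j=1,\dots,l$.
\end{enumerate}

Suppose that $d_0\not\equiv0$. Since $F_1=I$, we have $d_0(0)=0\le d_0(1)$. So $d_0'$ is positive somewhere, that is, $d_1\in\mathcal A_1$. If $d_1\in\mathcal A_l$, then (a) and (c) give $d_{2m}\in\mathcal A_l$. Hence $d_0\in\mathcal A_l$, and (b) gives $d_1\in\mathcal A_{l+1}$. By induction, $d_0$ has infinitely many zeros. Let $s_*\in[0,1]$ be an accumulation point of them. By Rolle's theorem, the zeros of every $d_i$ accumulate at $s_*$, so $d_i(s_*)=0$ for all $i$.

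If $s_*>0$, then $d_0\equiv0$, because $(d_0,\dots,d_{2m-1})$ solves a linear homogeneous first-order system with continuous coefficients on $(0,1]$. If $s_*=0$, let $N_i(s):=\max_{[0,s]}|d_i|$. Then $N_{i-1}\le N_i$ for all $i$, and
\[
N_0(s)\le\int_0^sN_1\,dy\le\|b\|_\infty\int_0^sN_0\,dy\,.
\]
Gronwall's lemma gives $d_0\equiv0$. In both cases we have a contradiction.
\end{proof}

\section{Existence of exactly one solution for each shooting parameter}\label{sec:curve}

Given a solution $u$ with $\lambda>0$, set $\xi:=u(0)^{p-1}/\lambda$ and $v:=u/u(0)$. Then
\begin{equation}\label{shoot}
v=\lambda\,G\left(v+\xi v^p\right),\qquad v\ge0\,,\qquad v(0)=1\,.
\end{equation}
Conversely, if $\xi>0$ and $(\lambda,v)$ solves \eqref{shoot}, then $(\lambda\xi)^{1/(p-1)}v$ is a solution of \eqref{BN}. We now fix $\xi$ and treat $\lambda$ as an unknown.

\begin{proposition}\label{prop:curve}
Let $p>1$. For each $\xi\ge0$ there is exactly one pair $(\lambda(\xi),v_\xi)\in(0,+\infty)\times C([0,1])$ satisfying \eqref{shoot}. It depends continuously on $\xi$, and $\lambda(\xi)<\lambda(0)=\lambda_1$ for all $\xi>0$.
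\end{proposition}

\begin{proof}
\emph{Existence.} Let $X:=\{v\in C([0,1]):0\le v\le1\}$. For $v\in X$, let $Tv$ be the first eigenfunction associated with the weight $1+\xi v^{p-1}$, normalized by $Tv(0)=1$. Then
\[
Tv=\lambda\,G\left((1+\xi v^{p-1})\,Tv\right)\qquad\text{for some }\lambda\in\left[\tfrac{\lambda_1}{1+\xi},\lambda_1\right].
\]
The function $Tv$ is nonincreasing, so $Tv\in X$, and $T(X)$ is bounded in $C^1([0,1])$. If $v_j\to v$, every limit point of $Tv_j$ is a normalized nonnegative eigenfunction for the limit weight, and hence equals $Tv$. Thus $T$ is continuous. Schauder's theorem gives a fixed point, which solves \eqref{shoot}.

\smallskip
\emph{Uniqueness.} Set $f(t):=t+\xi t^p$. Let $(\lambda,v)$ and $(\tilde\lambda,\tilde v)$ solve \eqref{shoot}, with $\lambda\le\tilde\lambda$, and put $\tau:=(\lambda/\tilde\lambda)^{1/m}\le1$. For $i=0,\dots,2m$ define
\[
v^{[i]}:=4^{-m}\lambda\,F_{i+1}\cdots F_{2m}f(v)\ge0\,,
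\]
and define $\tilde v^{[i]}$ in the same way. Let $e_i$ be the number of factors $I$ among $F_1,\dots,F_i$, and set
\[
d_i(s):=\tau^{e_i}\,\tilde v^{[i]}(\tau s)-v^{[i]}(s)\,.
\]
If $F_i=I$, then $-d_{i-1}'=d_i$, and $d_{i-1}(1)\ge0$ because $v^{[i-1]}(1)=0$. If $F_i=J_\alpha$, then $d_{i-1}=J_\alpha d_i$, because $J_\alpha$ commutes with dilations. Since $\tau^m\tilde\lambda=\lambda$ and $f'>0$, we also have
\[
d_{2m}(s)=4^{-m}\lambda\left[f(\tilde v(\tau s))-f(v(s))\right]=b(s)\,d_0(s)
\]
with $b$ continuous and positive. Finally, $d_0(0)=0$. Lemma \ref{lem:order} gives $\tilde v(\tau s)=v(s)$ for all $s$. In particular $\tilde v(\tau)=0$, so $\tau=1$ and the two pairs coincide.

\smallskip
\emph{Continuity.} The bounds in the first step show that the pairs $(\lambda(\xi),v_\xi)$ stay in a compact subset of $(0,+\infty)\times C([0,1])$ when $\xi$ is bounded. Limits of solutions of \eqref{shoot} are again solutions, so continuity follows from uniqueness. Clearly $\lambda(0)=\lambda_1$. The strict inequality for $\xi>0$ was noted in Subsection \ref{sub:poho}.
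\end{proof}

\section{Absence of turning points: proof of Proposition \ref{prop:key}}\label{sec:key}

We keep the notation of Subsection \ref{sub:poho}. In this section $\varphi=G(W\varphi)$ is a radial solution of \eqref{lin} satisfying \eqref{onesign}. On $[0,1)$ we set
\[
z:=\frac\varphi u\,,\qquad z^*(s):=0\wedge\sup_{[s,1)}z\,.
\]
The function $z^*$ is nonincreasing. It vanishes on $[0,s_0]$, and $z^*(s)=\sup_{[s,1)}z$ for $s>s_0$. We do not know that $z$ is monotone, and the next lemma replaces this information.

\begin{lemma}\label{lem:avg}
For every $a\in(s_0,1)$,
\[
\int_0^a\left(z-z^*(a)\right)d\sigma>0\,.
\]
\end{lemma}

\begin{proof}
Define
\[
\theta:=\frac VQ\,,\qquad h:=\frac WQ=1+(p-1)\theta\,,\qquad P(s,y):=\frac{G(s,y)\,Q(y)\,u(y)}{u(s)}\,.
\]
Both $\theta$ and $h$ are nonincreasing, and $0<\theta<1$ on $[0,1)$. We write
\[
Pg(s):=\int_0^1P(s,y)\,g(y)\,d\mu(y)\,,\qquad P_-g(s):=\int_0^sP(s,y)\,g(y)\,d\mu(y)\,.
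\]
The equations for $u$ and $\varphi$ become
\begin{equation}\label{markov}
P1=1\,,\qquad z=P(hz)\,.
\end{equation}

On bounded measurable functions on $(0,a]$, the positive operator $(1-\theta)P_-$ has norm at most $1-\theta(a)<1$. So there are unique bounded functions $A,Z$ on $(0,a]$ such that
\begin{equation}\label{AZ}
A=\theta+(1-\theta)P_-A\,,\qquad Z=\theta z+(1-\theta)P_-Z\,.
\end{equation}
Solving by iteration, we see that $0\le A\le1$, and that $Z\ge\theta z\ge0$ on $(0,s_0]$. Consider the bounded functions
\[
D:=\left[z^*\left(1+(p-1)A\right)-hz\right]_+\,,\qquad E:=\left[z^*A-Z\right]_+\,.
\]
Both vanish on $(0,s_0]$. We will show that they vanish on all of $(0,a]$.

\medskip
\emph{Step 1: a lower bound for $z$.} Fix $s\in(s_0,a]$ and set
\[
c:=z^*(s)\le0\,,\qquad\hat c:=\frac c{h(s)}\in[c,0]\,,\qquad s_1:=\max\left\{y\in[s_0,s]:z(y)\ge\hat c\right\}.
\]
The last set is nonempty because $z(s_0)=0$. By the choice of $s_1$,
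\begin{equation}\label{left}
z^*\ge\hat c\qquad\text{on }(0,s_1]\,.
\end{equation}
If $y\in(s_1,s]$, then $z(y)<\hat c\le0$ and $h(y)\ge h(s)$, so $h(y)z(y)\le c$. If $y\in(s,1)$, then $h(y)z(y)\le z(y)\le c$. Thus $hz\le c$ on $(s_1,1)$, and the function
\[
g:=hz-c+(c-hz)_+\,\mathbf 1_{(0,s_1)}
\]
is nonnegative on $(0,s_1)$ and nonpositive on $(s_1,1)$.

For $\bar s\in[s,1)$, the ratio $P(\bar s,y)/P(s,y)$ is nondecreasing in $y$, by Lemma \ref{lem:kernel}(ii). Using \eqref{markov} and the sign of $g$, we get
\[
z(\bar s)-c\le Pg(\bar s)\le\frac{P(\bar s,s_1)}{P(s,s_1)}\,Pg(s)\,.
\]
By Lemma \ref{lem:kernel}(i) and \eqref{upper}, the last quotient is bounded below by a positive constant independent of $\bar s$. The supremum of the left-hand side over $\bar s\in[s,1)$ is zero. Hence $Pg(s)\ge0$, which means that
\begin{equation}\label{step1}
z(s)-c\ge-\int_0^{s_1}P(s,y)\,(c-hz)_+(y)\,d\mu(y)\,.
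\end{equation}

\medskip
\emph{Step 2: $D\equiv0$.} Let $y\le s_1$. By \eqref{left} and the definition of $D$,
\[
h(y)z(y)\ge\hat c\left(1+(p-1)A(y)\right)-D(y)\,.
\]
Since $c=\hat c\,(1+(p-1)\theta(s))$ and $A\le1$, it follows that
\[
\begin{aligned}
c-h(y)z(y)&\le(p-1)\,|\hat c|\left(A(y)-\theta(s)\right)+D(y)\\
&\le(p-1)\,|\hat c|\left(1-\theta(s)\right)A(y)+D(y)\,.
\end{aligned}
\]
The last expression is nonnegative, so we may insert it into \eqref{step1}. This gives
\begin{equation}\label{step2}
z(s)-c\ge-(1-\theta(s))\,M-P_-D(s)\,,\qquad M:=(p-1)\,|\hat c|\int_0^{s_1}P(s,y)\,A(y)\,d\mu(y)\,.
\end{equation}
Note that $h(s)M\le(p-1)\,|c|\,P_-A(s)$. We multiply \eqref{step2} by $h(s)\le p$ and use \eqref{AZ}. With all functions evaluated at $s$, we find
\[
hz\ge c\left[1+(p-1)\theta+(p-1)(1-\theta)P_-A\right]-p\,P_-D=z^*\left(1+(p-1)A\right)-p\,P_-D\,.
\]
Therefore $D\le p\,P_-D$ on $(s_0,a]$. Now $D=0$ on $(0,s_0]$, and the kernel $P$ is bounded on $[s_0,a]^2$. Gronwall's lemma gives $D\equiv0$.

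\medskip
\emph{Step 3: $E\equiv0$.} Let $s,c,\hat c,s_1,M$ be as above. By the definition of $E$,
\[
Z-cA\ge(z^*-c)A-E\,.
\]
We have $z^*-c\ge0$ on $(0,s]$. On $(0,s_1]$, \eqref{left} gives the better bound
\[
z^*-c\ge\hat c-c=(p-1)\,\theta(s)\,|\hat c|\,.
\]
Consequently,
\[
P_-(Z-cA)(s)\ge\theta(s)\,M-P_-E(s)\,.
\]
We combine this with \eqref{AZ} and with \eqref{step2}, where now $D=0$. At the point $s$,
\[
\begin{aligned}
Z-cA&=\theta\,(z-c)+(1-\theta)\,P_-(Z-cA)\\
&\ge-\theta(1-\theta)M+(1-\theta)\theta M-(1-\theta)P_-E=-(1-\theta)P_-E\,.
\end{aligned}
\]
Hence $E\le(1-\theta)P_-E$ on $(0,a]$. Since $(1-\theta)P_-$ has norm less than one, $E\equiv0$.

\medskip
\emph{Step 4: conclusion.} Let $H:=Z-z^*(a)A$. By Step 3 and the monotonicity of $z^*$, we have $H\ge0$ on $(0,a]$. Moreover $H\ge\theta z>0$ near $0$. From \eqref{AZ},
\[
\theta\left(z-z^*(a)\right)=H-(1-\theta)P_-H\,.
\]
We multiply by $KQu$ and integrate over $(0,a)$. Recall that $\theta Q=V$ and $(1-\theta)Q=\lambda$. Using the symmetry of the kernel $G$ and then \eqref{K}, we obtain
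\[
\begin{aligned}
\int_0^a\left(z-z^*(a)\right)d\sigma&=\int_0^aKQuH\,d\mu-\lambda\int_0^aK(s)\left(\int_0^sG(s,y)\,(QuH)(y)\,d\mu(y)\right)d\mu(s)\\
&\ge\int_0^a\left(K-\lambda GK\right)QuH\,d\mu=\int_0^ak\,QuH\,d\mu>0\,.
\end{aligned}
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that such a function $\varphi$ exists. It satisfies \eqref{onesign} with $s_0=r_0^2$. The function $z$ is $\sigma$-integrable, since $z\,d\sigma=KV\varphi\,d\mu$. Let $\bar z$ be its $\sigma$-mean over $(0,1)$. By Proposition \ref{prop:mono}, $K/u$ is nondecreasing. So \eqref{onesign} and the first identity in \eqref{poho2} give
\[
\int z\,d\sigma=\int\left(\frac Ku-\frac{K(s_0)}{u(s_0)}\right)Vu\varphi\,d\mu\le0\,,
\]
that is, $\bar z\le0$. Set
\[
\Psi(a):=\int_0^a(z-\bar z)\,d\sigma\,,\qquad\text{so that}\qquad\Psi(0)=\Psi(1)=0\,.
\]

We claim that $\Psi>0$ on $(0,1)$. For $a\le s_0$ this follows from \eqref{onesign} and $\bar z\le0$. For $a>s_0$, Lemma \ref{lem:avg} says that the mean of $z$ over $(0,a)$ is larger than $z^*(a)$, while its mean over $(a,1)$ is at most $z^*(a)$. Thus the mean over $(0,a)$ exceeds $\bar z$, and the claim follows.

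By Proposition \ref{prop:mono}, $-d\Pi$ is a finite, nonnegative and nonzero measure on $(0,1)$. Integrating by parts,
\[
\int(z-\bar z)\,\Pi\,d\sigma=-\int\Psi\,d\Pi>0\,.
\]
On the other hand, Proposition \ref{prop:poho} and \eqref{range} give
\[
\int(z-\bar z)\,\Pi\,d\sigma=-\bar z\int\Pi\,d\sigma\le0\,.
\]
This contradiction proves the proposition.
\end{proof}

\section{Structure of the solution set: proof of Theorem \ref{thm:uniq} and Corollary \ref{cor:branch}}\label{sec:uniq}

We first locate the radial spectrum of every solution, by moving along the curve of Section \ref{sec:curve}.

\begin{lemma}\label{lem:radial}
Assume \eqref{range}, let $u$ be a solution, and let $W=\lambda+pu^{p-1}$. Then
\[
\beta_2(W)<1<\beta_1(W)\,.
\]
\end{lemma}

\begin{proof}
For $\xi\ge0$ set $W_\xi:=\lambda(\xi)\,(1+p\,\xi\,v_\xi^{p-1})$. By Proposition \ref{prop:curve}, $W=W_\xi$ for some $\xi>0$, and the map $\xi\mapsto\beta_2(W_\xi)$ is continuous on $[0,+\infty)$. Since $W_0\equiv\lambda_1$, we have $\beta_2(W_0)<\beta_1(W_0)=1$.

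If $\beta_2(W_\xi)=1$ for some $\xi>0$, then Lemma \ref{lem:second} provides a solution of the corresponding problem \eqref{lin} that satisfies \eqref{onesign}. This contradicts Proposition \ref{prop:key}. Hence $\beta_2(W_\xi)<1$ for all $\xi\ge0$.

Finally, $G(Wu)>G(Qu)=u$ on $[0,1)$. So the Rayleigh quotient of $u$ for $GW$ is larger than $1$, and $\beta_1(W)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq} and Corollary \ref{cor:branch}]
The map
\[
\mathcal F(\lambda,u):=u-G\left(\lambda u+|u|^{p-1}u\right)
\]
is of class $C^1$ from $\R\times C([0,1])$ to $C([0,1])$. At a solution we have $\partial_u\mathcal F=\mathrm{Id}-GW$, which is invertible by Lemma \ref{lem:radial} and the Fredholm alternative. By the implicit function theorem, near each solution the zero set of $\mathcal F$ is the graph of a $C^1$ function of $\lambda$.

By Proposition \ref{prop:curve}, the set of all solutions with $\lambda>0$ is the image of the continuous map
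\[
(0,+\infty)\ni\xi\longmapsto\left(\lambda(\xi)\,,\ (\xi\lambda(\xi))^{\frac1{p-1}}\,v_\xi\right).
\]
This map is injective, because $\xi=u(0)^{p-1}/\lambda$. The local graph property then shows that $\xi\mapsto\lambda(\xi)$ is locally injective on $(0,+\infty)$. A continuous and locally injective real function on an interval is strictly monotone. Since $\lambda(\xi)<\lambda_1$ and $\lambda(\xi)\to\lambda_1$ as $\xi\to0$, the function $\lambda(\xi)$ is strictly decreasing.

It is therefore a bijection of $(0,+\infty)$ onto $(\lambda_*,\lambda_1)$, where $\lambda_*:=\lim_{\xi\to+\infty}\lambda(\xi)\ge0$. So there is exactly one solution for $\lambda\in(\lambda_*,\lambda_1)$, and there is none for any other $\lambda>0$. The $C^1$ dependence on $\lambda$ follows from the implicit function theorem, and $\lambda\mapsto u_\lambda(0)^{p-1}/\lambda$ is the inverse of $\xi\mapsto\lambda(\xi)$.
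\end{proof}

\section{Nonradial perturbations: proof of Theorem \ref{thm:nondeg}}\label{sec:nondeg}

It remains to treat the spherical harmonics of positive degree. For these, the derivative of $u$ provides a strict supersolution.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Let $\mathbf G$ be the inverse of $(-\Delta)^m$ on $L^2(B)$ under the chosen boundary condition. The solutions of \eqref{lin} are the fixed points of $\mathbf GW$. By the min-max principle, the Morse index of $u$ is the number of eigenvalues of $\mathbf GW$ larger than $1$.

The space $L^2(B)$ is an orthogonal sum of sectors $\{Y(x)\,g(|x|^2)\}$, where $Y$ runs through an orthogonal basis of homogeneous harmonic polynomials. If $Y$ has degree $\ell$, then
\[
\Delta(Yg)=4Y\left(sg''+(\nu+\ell+1)g'\right).
\]
Hence $\mathbf G(Yg)=Y\,G_\ell g$, where $G_\ell$ is given by \eqref{G} with $\nu$ replaced by $\nu+\ell$. In other words, $G_\ell$ is the radial Green operator in dimension $n+2\ell$. By Lemma \ref{lem:radial}, the sector $\ell=0$ contributes exactly one eigenvalue larger than $1$, and none equal to $1$. So it suffices to prove that the largest eigenvalue $\beta$ of $G_\ell W$ is less than $1$ for every $\ell\ge1$.

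Let $w:=-u'\ge0$. We differentiate $u=G(\lambda u+u^p)$, using $\partial_sJ_\alpha=J_{\alpha+1}\partial_s$ and $-(Ig)'=I(-g')+g(1)$. This gives
\[
w=G_1(Ww)+\tilde k\,,
\]
where $\tilde k$ has the form \eqref{k} with $\nu+1$ in place of $\nu$. In particular, $w\ge\tilde k>0$ on $[0,1)$. For $g\ge0$, the function $J_\alpha g$ is nonincreasing in $\alpha$, so $G_\ell g\le G_1g$. Therefore
\[
w>G_\ell(Ww)\qquad\text{on }[0,1)\,.
\]
Let $\chi$ be the positive eigenfunction of $G_\ell W$ associated with $\beta$. Since $G_\ell$ is symmetric with respect to $s^{\nu+\ell}\,ds$,
\[
\int W\chi\,w\,s^{\nu+\ell}\,ds>\int W\chi\,G_\ell(Ww)\,s^{\nu+\ell}\,ds=\beta\int W\chi\,w\,s^{\nu+\ell}\,ds\,.
\]
Hence $\beta<1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Adimurthi and S.~L. Yadava, \emph{An elementary proof of the uniqueness of positive radial solutions of a quasilinear Dirichlet problem}, Arch. Rational Mech. Anal. 127 (1994), 219--229.

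\bibitem{BGW} E. Berchio, F. Gazzola and T. Weth, \emph{Radial symmetry of positive solutions to nonlinear polyharmonic Dirichlet problems}, J. Reine Angew. Math. 620 (2008), 165--183.

\bibitem{BrNi} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CP} L. Carletti and B. Premoselli, \emph{A priori bounds for energy-bounded solutions of critical polyharmonic equations}, arXiv:2605.29690.

\bibitem{Co} C.~V. Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. 46 (1972), 81--95.

\bibitem{Da1} R. Dalmasso, \emph{Uniqueness theorems for some fourth-order elliptic equations}, Proc. Amer. Math. Soc. 123 (1995), 1177--1183.

\bibitem{Da2} R. Dalmasso, \emph{Existence and uniqueness results for polyharmonic equations}, Nonlinear Anal. 36 (1999), 131--137.

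\bibitem{DF} J. Dolbeault and I. Flores, \emph{Geometry of phase space and solutions of semilinear elliptic equations in a ball}, Trans. Amer. Math. Soc. 359 (2007), 4073--4087.

\bibitem{EFJ} D.~E. Edmunds, D. Fortunato and E. Jannelli, \emph{Critical exponents, critical dimensions and the biharmonic operator}, Arch. Rational Mech. Anal. 112 (1990), 269--289.

\bibitem{El} U. Elias, \emph{Oscillation Theory of Two-Term Differential Equations}, Kluwer, Dordrecht, 1997.

\bibitem{FGW} A. Ferrero, F. Gazzola and T. Weth, \emph{Positivity, symmetry and uniqueness for minimizers of second-order Sobolev inequalities}, Ann. Mat. Pura Appl. 186 (2007), 565--578.

\bibitem{FL} R.~L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{GGS} F. Gazzola, H.-Ch. Grunau and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, Berlin, 2010.

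\bibitem{G1} H.-Ch. Grunau, \emph{Positive solutions to semilinear polyharmonic Dirichlet problems involving critical Sobolev exponents}, Calc. Var. Partial Differential Equations 3 (1995), 243--252.

\bibitem{G2} H.-Ch. Grunau, \emph{On a conjecture of P. Pucci and J. Serrin}, Analysis 16 (1996), 399--403.

\bibitem{Ka} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, Stanford, 1968.

\bibitem{Kw} M.~K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{KL} M.~K. Kwong and Y. Li, \emph{Uniqueness of radial solutions of semilinear elliptic equations}, Trans. Amer. Math. Soc. 333 (1992), 339--363.

\bibitem{LLY} J. Li, Q. Lu and M. Yang, \emph{Energy asymptotics and blow-up phenomena for biharmonic Br\'ezis-Nirenberg problem}, arXiv:2604.17499.

\bibitem{MS} M. Muratori and N. Soave, \emph{The Lane-Emden system on Cartan-Hadamard manifolds: asymptotics and rigidity of radial solutions}, arXiv:2303.15902.

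\bibitem{PS} P. Pucci and J. Serrin, \emph{Critical exponents and critical dimensions for polyharmonic operators}, J. Math. Pures Appl. 69 (1990), 55--83.

\bibitem{Ro} F. Robert, \emph{Critical dimensions for polyharmonic operators: the Pucci-Serrin conjecture for solutions of bounded energy}, arXiv:2407.14893.

\bibitem{Sr} P.~N. Srikanth, \emph{Uniqueness of solutions of nonlinear Dirichlet problems}, Differential Integral Equations 6 (1993), 663--670.

\bibitem{TZ} Z. Tang and N. Zhou, \emph{Uniqueness of positive solutions to the higher order Brezis-Nirenberg problem}, arXiv:2210.06793.

\bibitem{Tr} W.~C. Troy, \emph{Symmetry properties in systems of semilinear elliptic equations}, J. Differential Equations 42 (1981), 400--413.

\bibitem{Zh} L. Zhang, \emph{Uniqueness of positive solutions of $\Delta u+u+u^p=0$ in a ball}, Comm. Partial Differential Equations 17 (1992), 1141--1164.

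\end{thebibliography}

\end{document}
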